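\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\mi}{mi}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\ppo}{pp}
\DeclareMathOperator{\llo}{ll}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ev}{ev}
\newcommand{\mL}{{\mathbb L}}
\newcommand{\mQ}{{\mathbb Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Complexity of Constraint Satisfaction Problems\\ over Finite Covers of Trees and Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the computational complexity of a class of problems that contains all finite-domain, all temporal, and all phylogeny constraint satisfaction problems. A solution consists of several rooted binary trees, several linear orders, and labels from finite sets attached to tuples of leaves and time points. One constraint may relate all these data in an arbitrary way. In model-theoretic terms, the templates are the \emph{finite covers}, of any dimension, of products of copies of $(\mQ;<)$ and of the homogeneous binary branching $C$-relation. We prove the Bodirsky--Pinsker conjecture for these templates: each problem is in P or NP-complete. Moreover, hardness is always witnessed by the relations definable on a single tree, a single order, or a single finite fibre. The algorithm replaces labels by formal terms of a locally finite variety. This gives the subproblems that arise in building the trees and orders a cyclic polymorphism, however the polymorphisms of the template act on labels, so that the theorem of Bulatov and Zhuk applies to them.
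\end{abstract}

\section{Introduction}

In a phylogeny problem one has to find a rooted tree that satisfies given constraints on its leaves; the best known example is the rooted triple consistency problem~\cite{ASSU}. In a temporal problem one has to find a linear order, and in a finite-domain constraint satisfaction problem (CSP) a labelling by elements of a finite set. Reconstruction tasks can involve all three at once. The shape of a tree may constrain the unknown traits of the species, a trait may determine which of two events came first, and the order of events may in turn constrain another tree.

Each of the three classes has a dichotomy between P and NP-complete. This was proved by Bodirsky and K\'ara~\cite{BK} for temporal problems, by Bodirsky, Jonsson, and Pham~\cite{BJP} for phylogeny problems, and by Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} for finite domains. All three theorems are cases of the conjecture of Bodirsky and Pinsker (see~\cite{BPP,BOP,Book}): the CSP of a first-order reduct of a finitely bounded homogeneous structure is in P unless the reduct pp-constructs the triangle $K_3$. Much less is known about templates in which the three kinds of data interact. Bodirsky, Jonsson, Martin, Mottet, and Semani\v{s}inov\'a~\cite{Products} classified the first-order expansions of algebraic powers of $(\mQ;<)$, where there are several orders but no labels or trees. Bodor~\cite{Bodor} treated the $\omega$-categorical monadically stable structures, which may have labels on points but have no orders or trees. Bodirsky and Grzywaczyk~\cite{BG} recently studied templates in which a finite-domain value selects one of several copies of $(\mQ;<)$, and determined which of their CSPs are definable in fixed-point logic with counting.

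We prove the conjecture for all templates made of finitely many trees and orders, the \emph{base sorts}, and of further sorts that are mapped to tuples of base elements by finite-to-one maps in the constraint language. Such structures are known as finite covers~\cite{EMI}. There is no restriction on the length of the tuples, on the arity of the constraints, or on the way in which a constraint mixes the sorts. The order relation and the rooted triple relation need not be in the language. The border of tractability is simple: the problem is in P if the relations definable on each base sort form a tractable temporal or phylogeny language, and each single fibre has a cyclic polymorphism. No compatibility between these conditions has to be assumed. We do not settle the conjecture in general; Section~\ref{sect:main} says what is left out.

The main difficulty is the following. The temporal and phylogeny algorithms build a solution by repeatedly splitting a set of variables in two, and they find the splits by solving Boolean CSPs. In a cover, a split must also be compatible with some labelling. The polymorphism that makes the Boolean CSP tractable lifts to the cover, but nothing is known about its action on labels. Conversely, a polymorphism that is cyclic on a fibre is useful only when the underlying base elements are already fixed.

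We therefore postpone the choice of labels. On each small set of variables we record a \emph{formal term} whose leaves are orbits of partial solutions. Every canonical polymorphism acts on such terms, and this action can be made cyclic by formally combining its cyclic shifts. Hence finding a genuine split together with a formal labelling is a tractable finite-domain CSP. Once all splits have been found, we assemble them into trees and orders. Only then do we evaluate the terms, in the finite algebras on the fibres.

Several ingredients are borrowed. The passage to orbits on small sets of variables is the reduction of Bodirsky and Mottet~\cite{BM}. Relaxations by formal terms are the free structures of Barto, Bul\'in, Krokhin, and Opr\v{s}al~\cite{BBKO}, also studied as minion tests by Ciardo and \v{Z}ivn\'y~\cite{CZ}. The outer loops of our algorithm follow~\cite{BK,BKll,BJP}. Polymorphisms are used to combine consistency certificates in~\cite{BG}, and domination is used to separate the factors of a product in~\cite{Products}. We use the three dichotomy theorems and do not reprove them.

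The paper is organised as follows. Section~\ref{sect:problems} defines the problems and their templates. Section~\ref{sect:algebra} recalls the algebraic and Ramsey-theoretic background and states the border of tractability, and Section~\ref{sect:toolbox} gathers what we need about temporal and phylogeny languages. Formal solutions are introduced in Section~\ref{sect:formal}. Section~\ref{sect:splits} contains the algorithm, and Section~\ref{sect:shuffle} the operations that assemble its output. The classification is completed in Section~\ref{sect:main}.

\section{Labelled Tree and Order Problems}\label{sect:problems}

We first fix notation for trees and orders, then describe the problems through examples, and finally define the class of templates.

\subsection{Trees and orders}

For leaves $x,y,z$ of a rooted binary tree we write $x|yz$, or $C(x,y,z)$, if the youngest common ancestor of $y$ and $z$ is a proper descendant of that of $x,y,z$. This allows $y=z$. The Fra\"iss\'e limit of the resulting finite structures is $(\mL;C)$. A linear order $\prec$ on leaves is \emph{convex} if $x\prec y\prec z$ excludes $y|xz$. The limit of the convexly ordered finite structures is an expansion $(\mL;C,\prec)$ of $(\mL;C)$; see~\cite{BJP}. The \emph{top split} of a non-constant tuple over $\mL$ is the partition of its positions according to the two children of the youngest common ancestor of its entries.

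A \emph{reduct} of a structure has the same domain and first-order definable relations. Reducts of $(\mQ;<)$ are \emph{temporal languages}, and reducts of $(\mL;C)$ are \emph{phylogeny languages}. Their signatures may be infinite. A \emph{base sort} $X$ is a copy of $(\mQ;<)$ or of $(\mL;C)$, and $\Aut(X)$ is the automorphism group of that structure.

\subsection{Labelled problems}

For a structure $\Gamma$ with finite relational signature, $\Csp(\Gamma)$ is the following problem.

\medskip\noindent
\textbf{CSP$(\Gamma)$}\\
INSTANCE: Finitely many constraints $R(v_1,\dots,v_n)$, where $R$ is a relation of $\Gamma$ and the $v_j$ are variables.\\
QUESTION: Can the variables be given values in $\Gamma$ so that all constraints hold?
\medskip

\begin{example}\label{ex:labels}
Take base sorts $X_1,\dots,X_m$ and finitely many sorts of the form
\[Y=X_{i_1}\times\dots\times X_{i_d}\times F,\]
where $F$ is a finite set of \emph{labels}. Include the coordinate projections in the language. Add any finitely many relations on products of sorts that are Boolean combinations of conditions $x=x'$, $x<x'$, and $x|x'x''$ on coordinates, and of conditions on labels.

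With one base sort and nothing else we obtain the temporal and the phylogeny problems. With $m=0$ we obtain the finite-domain CSPs. With $d=0$ we obtain arbitrary combinations of these. With $d=2$ and a tree as base sort, a variable stands for a pair of species together with a state, for instance of their youngest common ancestor. \qed
\end{example}

\begin{example}
Mixed constraints can create hardness from harmless parts. Let $Y=\mQ^2\times\{0,1\}$. Take the relation ``same label'' and the unary relation
\[\{(x,y,1):x<y\}\cup\{(x,y,0):x>y\}.\]
Two elements of this unary relation over $(x,y)$ and $(y,z)$ have the same label exactly if $y$ is between $x$ and $z$. So the NP-hard betweenness problem can be expressed. \qed
\end{example}

\subsection{Finite covers}

\begin{definition}\label{def:cover}
A \emph{finite cover} is a structure $\Gamma$ with finite relational signature whose domain is partitioned into base sorts $X_1,\dots,X_m$, where $m\geq0$, and finitely many \emph{cover sorts}, subject to the following conditions.
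\begin{itemize}
\item[C1.] Each sort is a unary relation of $\Gamma$, and each relation of $\Gamma$ is contained in a product of sorts.
\item[C2.] For each cover sort $Y$ there is a map $\pi\colon Y\to X_{i_1}\times\dots\times X_{i_d}$, where $d\geq 0$. Its graph is primitive positive definable in $\Gamma$, and its \emph{fibres} $\pi^{-1}(\bar x)$ are finite.
\item[C3.] Each element of $\Aut(X_1)\times\dots\times\Aut(X_m)$ extends to an automorphism of $\Gamma$.
\end{itemize}
\end{definition}

The entries of $\pi(y)$ are the \emph{coordinates} of $y$. A base element is its own coordinate. All structures in Example~\ref{ex:labels} are finite covers.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a finite cover. If $\Gamma$ pp-constructs $K_3$, then $\Csp(\Gamma)$ is NP-complete. Otherwise $\Csp(\Gamma)$ is in P.
\end{theorem}

\section{Algebraic and Ramsey-Theoretic Background}\label{sect:algebra}

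This section recalls the notions that we use; a general reference is~\cite{Book}. It also states the tractability condition (Section~\ref{sect:border}) and shows how to lift polymorphisms from a base sort to the cover (Section~\ref{sect:ramsey}).

\subsection{Definability, Polymorphisms, and Cores}

A \emph{primitive positive (pp)} formula is an existentially quantified conjunction of atomic formulas. Adding pp-definable relations to a template changes its CSP only up to polynomial-time equivalence. A \emph{polymorphism} of $\Gamma$ is a homomorphism $\Gamma^n\to\Gamma$. We apply operations to tuples componentwise. In a countable $\omega$-categorical structure, a non-empty relation is pp-definable exactly if all polymorphisms preserve it~\cite{BN}. We count finite structures as $\omega$-categorical.

A structure $\Gamma$ \emph{pp-constructs} $K_3$ if some graph on a power of its domain with pp-definable edge relation is homomorphically equivalent to $K_3$. In this case $\Csp(\Gamma)$ is NP-hard. The property is inherited from any structure that is pp-interpretable in $\Gamma$ or homomorphically equivalent to $\Gamma$~\cite{BOP}.

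Every $\omega$-categorical structure is homomorphically equivalent to an $\omega$-categorical \emph{model-complete core} $\Delta$, that is, a structure in which every endomorphism agrees on every finite set with an automorphism~\cite{Cores}. If an expansion of $\Delta$ by finitely many constants pp-constructs $K_3$, then so does $\Delta$~\cite{BOP}.

An operation $f$ of arity $p\geq2$ is \emph{cyclic on} a set $A$ if $f(a_1,\dots,a_p)=f(a_2,\dots,a_p,a_1)$ for all $a_j\in A$. It is \emph{idempotent on} $A$ if $f(a,\dots,a)=a$ for all $a\in A$.

\begin{theorem}[Barto \& Kozik~\cite{BartoKozik}]\label{thm:cyclic}
A finite structure that does not pp-construct $K_3$ has a cyclic polymorphism of every prime arity greater than its size.
\end{theorem}

\begin{theorem}[Bulatov~\cite{Bulatov}, Zhuk~\cite{Zhuk}]\label{thm:bz}
The CSP of a finite structure with finite signature and a cyclic polymorphism is in P.
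\end{theorem}

\subsection{The Border of Tractability}\label{sect:border}

Let $\Gamma$ be a finite cover. Its $i$-th \emph{base language} $\Gamma_i$ has domain $X_i$ and carries all relations on $X_i$ that are pp-definable in $\Gamma$. The definitions may quantify over all sorts. By C3, $\Gamma_i$ is a temporal or a phylogeny language. Also by C3, the sizes of the fibres have a common bound $N\geq2$. We fix $N$ and a prime $p>N$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite cover, and consider the following conditions.
\begin{itemize}
\item[(B)] No base language of $\Gamma$ pp-constructs $K_3$.
\item[(F)] For each fibre, $\Gamma$ has a $p$-ary polymorphism that is cyclic on this fibre.
\end{itemize}
If both hold, then $\Csp(\Gamma)$ is in P. Otherwise $\Gamma$ pp-constructs $K_3$ and $\Csp(\Gamma)$ is NP-complete.
\end{theorem}

We prove this theorem in Section~\ref{sect:main}.

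\subsection{Ramsey Theory for Covers}\label{sect:ramsey}

Let $G_i$ be $\Aut(\mQ;<)$ or $\Aut(\mL;C,\prec)$, according to the kind of $X_i$, and put $G:=G_1\times\dots\times G_m$. By homogeneity, the $G_i$-orbit of a tuple is determined by the orbits of its subtuples of length at most three. The theorems of Ramsey and Leeb~\cite{Leeb}, together with~\cite{KPT}, show that each $G_i$ is \emph{extremely amenable}: each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. This property passes to finite products and to open subgroups; see~\cite{KPT,Book}.

\begin{lemma}\label{lem:labels}
The elements of each fibre can be numbered in such a way that every $\alpha\in G$ becomes an automorphism of $\Gamma$ when it sends the $j$-th element over $\bar x$ to the $j$-th element over $\alpha(\bar x)$.
\end{lemma}
\begin{proof}
Let $\hat G$ be the closed group of those automorphisms of $\Gamma$ whose restriction to the base sorts lies in $G$. Restriction maps $\hat G$ onto $G$, by C3. Its kernel $K$ preserves all fibres and is therefore compact. By the open mapping theorem for Polish groups, $\hat G/K$ and $G$ are isomorphic topological groups.

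Let $\Lambda$ be the compact space of all choices of a linear order on each fibre. Then $G$ acts continuously on the compact Hausdorff space $\Lambda/K$, and so fixes some orbit $K\lambda$. Hence the stabiliser of $\lambda$ in $\hat G$ maps onto $G$. Number each fibre according to $\lambda$.
\end{proof}

We call these numbers \emph{labels}, and let $G$ act on $\Gamma$ as in the lemma. The $G$-orbit of a tuple is given by its sorts, its labels, and the orbit of its coordinates. There are finitely many orbits in each arity, so $\Gamma$ is $\omega$-categorical. The orbits of triples form a finitely bounded homogeneous structure of which $\Gamma$ is a reduct. One can solve $\Csp(\Gamma)$ by guessing labels, orders, and ordered trees, so it lies in NP.

A \emph{stabiliser} will mean the pointwise stabiliser in $G$ of a finite, possibly empty, set of base elements. Fix stabilisers $H_1,\dots,H_n,H$. An $n$-ary operation $f$ is \emph{canonical} for them if the $H$-orbit of $f(u_1,\dots,u_n)$ depends only on the $H_j$-orbits of the tuples $u_j$. A \emph{requirement} is a list $(R_1,\dots,R_n,R)$ of relations of equal arity, where $R_j$ is $H_j$-invariant and $R$ is $H$-invariant. The operation $f$ \emph{meets} it if $f(R_1,\dots,R_n)\subseteq R$.

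\begin{theorem}[Bodirsky \& Pinsker~\cite{Canonical}]\label{thm:canon}
Let $A,B$ be countable sets. Let an extremely amenable group $P$ act continuously on $A$, and let a group $Q$ act on $B$ with finitely many orbits in each arity. For every $f\colon A\to B$ there is $f'\colon A\to B$ that agrees on each finite set with a map in $Q\circ f\circ P$, and that sends tuples from the same $P$-orbit to tuples from the same $Q$-orbit.
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $\Gamma$ be a finite cover.
\begin{enumerate}
\item Each polymorphism of $\Gamma_i$ agrees on each finite subset of $X_i$ with a polymorphism of $\Gamma$.
\item Every set of requirements met by a polymorphism of $\Gamma$ is met by a canonical polymorphism of $\Gamma$.
\item Every set of requirements on $X_i$ met by a polymorphism of $\Gamma_i$ is met by a canonical polymorphism of $\Gamma$.
\end{enumerate}
\end{lemma}
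\begin{proof}
Let $g$ be an $n$-ary polymorphism of $\Gamma_i$, and let $S\subseteq X_i$ be finite. The restrictions to $S^n$ of the $n$-ary polymorphisms of $\Gamma$ form a relation of arity $|S|^n$ preserved by $\Pol(\Gamma)$. So this is a relation of $\Gamma_i$. It contains the $n$ projections and is preserved by $g$, so it contains the restriction of $g$. This proves 1.

For 2, apply Theorem~\ref{thm:canon} with $P=H_1\times\dots\times H_n$ and $Q=H$. Composing with these groups and taking pointwise limits preserve both being a polymorphism and meeting a requirement.

For 3, use 1 on an increasing sequence of finite sets that exhausts $X_i$. As $H$ has finitely many orbits in each arity, K\"onig's lemma gives a subsequence of the resulting polymorphisms that converges pointwise after composition on the left with suitable elements of $H$. The limit is a polymorphism that meets the requirements. Now use 2.
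\end{proof}

\section{Temporal and Phylogeny Tools}\label{sect:toolbox}

We recall the classifications of temporal and phylogeny languages in their algebraic form, and use them to bring a cover into a normal form.

\subsection{Temporal Languages}

The following binary operations on $\mQ$ come from~\cite{BK}. Only the order among their values matters. The operation $\lex$ orders pairs lexicographically. Both $\ppo$ and $\llo$ put all pairs $(x,y)$ with $x\leq0$ strictly below all pairs with $x>0$. The operation $\ppo$ compares the former pairs by $x$ alone and the latter by $y$ alone. The operation $\llo$ compares the former by $\lex(x,y)$ and the latter by $\lex(y,x)$. Finally, let $e_1,e_2,e_3$ be maps with $e_1(x)<e_2(x)<e_3(x)<e_1(x')$ for $x<x'$, and put
\[
\mi(x,y):=\begin{cases}e_1(x)&x=y\\ e_2(y)&x>y\\ e_3(x)&x<y,\end{cases}
\qquad
\mx(x,y):=\begin{cases}e_1(\min(x,y))&x\neq y\\ e_2(x)&x=y.\end{cases}
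\]

\begin{theorem}[Bodirsky \& K\'ara~\cite{BK}; see~{\cite[Chapter 12]{Book}}]\label{thm:temporal}
A temporal language that does not pp-construct $K_3$ has a constant endomorphism or, possibly after reversing the order, is preserved by one of $\min$, $\mi$, $\mx$, $\llo$.
\end{theorem}

We also need three known relations between these operations. Each of $\min,\mi,\mx$ generates $\ppo$: on a finite set, move the second arguments into the gap between the non-positive and the positive first arguments. The operation $\llo$ generates $\lex$: make all first arguments negative. Finally, $\lex(\ppo(x,y),\lex(x,y))$ orders pairs as $\llo$ does. So if there is no constant endomorphism, then after possibly reversing the order the language has one of the following types.
\begin{itemize}
\item[T1.] It is preserved by $\lex$ and $\llo$.
\item[T2.] It is preserved by $\ppo$ and by one of $\min,\mi,\mx$, but not by $\lex$.
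\end{itemize}

\subsection{Phylogeny Languages}

A \emph{split Horn clause} is a formula $x_1\neq y_1\vee\dots\vee x_n\neq y_n\vee\phi(\bar z)$, where the last disjunct may be absent. Here $\phi(\bar z)$ says that $\bar z$ is constant or that its top split belongs to a given set. The affine Horn clauses of~\cite{BJP} have this form. The next statement combines results from Sections 4, 7, and 8 of~\cite{BJP}; the operation $g$ is the one called $\operatorname{tx}$ there.

\begin{theorem}[Bodirsky, Jonsson, \& Pham~\cite{BJP}]\label{thm:phylo}
A phylogeny language that does not pp-construct $K_3$ has a constant endomorphism, or is homomorphically equivalent to a reduct of $(\mQ;=)$, or has the following type.
\begin{itemize}
\item[T3.] The relation $C$ is pp-definable, all relations are conjunctions of split Horn clauses, and some binary polymorphism $g$ satisfies $g(a,a)g(b,b)\,|\,g(a,b)g(b,a)$ for all $a\neq b$.
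\end{itemize}
\end{theorem}

Here $uv|wz$ means that the top split of $(u,v,w,z)$ separates $u,v$ from $w,z$.

\begin{lemma}[{\cite[Section 5.1]{BJP}}]\label{lem:treedom}
Let $f$ be a binary polymorphism of $(\mL;C)$ that is canonical for $\Aut(\mL;C,\prec)$. Then, possibly after exchanging the arguments, $x_1|x_2x_3$ implies $f(x_1,y_1)|f(x_2,y_2)f(x_3,y_3)$ for all $y_1,y_2,y_3$.
\end{lemma}

\subsection{Reduced Covers}

A finite cover is \emph{reduced} if each of its base languages has type T1, T2, or T3.

\begin{lemma}\label{lem:reduced}
Let $\Gamma$ be a finite cover with (B) and (F). Then $\Csp(\Gamma)$ is polynomial-time equivalent to the CSP of a reduced finite cover with (F), for the same $N$ and $p$.
\end{lemma}
\begin{proof}
Add the graphs of the maps $\pi$ to the signature, and reverse orders where necessary. Suppose that some $\Gamma_i$ has none of the three types. If it has a constant endomorphism, let $Z$ be its range. Otherwise $X_i$ is a tree and $\Gamma_i$ is homomorphically equivalent to a reduct $\Theta$ of $(\mQ;=)$. By Theorem~\ref{thm:canon} there is a homomorphism $\kappa\colon\Theta\to\Gamma_i$ that maps $\Aut(\mQ;<)$-orbits into $G_i$-orbits. Such a map is constant or injective, so here it is injective. Put $Z:=\kappa(\mQ)$. In both cases $\Gamma_i$ has an endomorphism with range in $Z$.

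Let $\Gamma'$ be the substructure of $\Gamma$ on those elements all of whose coordinates of sort $X_i$ lie in $Z$. We claim that it is a finite cover. In the first case, regard $Z$ as a cover sort with $d=0$, and drop the coordinates in $Z$ from the maps $\pi$. In the second case, regard $Z$ as a copy of $(\mQ;<)$ via $\kappa$. Its automorphisms preserve $G_i$-orbits, and so extend to $\Gamma'$ by keeping labels. In both cases an automorphism of another base sort extends to an automorphism of $\Gamma$ that fixes $X_i$ pointwise, and this restricts to $\Gamma'$.

By Lemma~\ref{lem:lift}(1), every finite substructure of $\Gamma$ maps homomorphically to $\Gamma'$. As $\Gamma'$ is $\omega$-categorical, so does $\Gamma$. Thus $\Gamma$ and $\Gamma'$ are homomorphically equivalent. So are their corresponding base languages, with relations indexed by pp-formulas, and hence $\Gamma'$ satisfies (B). Every non-trivial fibre of $\Gamma'$ is a fibre of $\Gamma$, so composing with a homomorphism $\Gamma\to\Gamma'$ gives (F). We have removed a base sort or replaced a tree by an order, and can repeat this only finitely often.
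\end{proof}

From now until Section~\ref{sect:main}, $\Gamma$ is a reduced finite cover that satisfies (F).

\section{Formal Solutions}\label{sect:formal}

We introduce a relaxation of satisfiability and prove two facts about it. Polymorphisms can be applied to relaxed solutions (Section~\ref{sect:apply}), and the relaxation is exact once the orbit of the base variables is prescribed (Section~\ref{sect:evaluate}).

\subsection{The Relaxation}

By C1, every constraint prescribes the sorts of its variables. We reject an input in which two prescriptions conflict, and consider only assignments that respect sorts. For each variable $y$ of a cover sort we add new base variables $\bar x_y$ and the constraint $\pi(y)=\bar x_y$. We also allow equality constraints between base variables, and keep them transitively closed. The result is called an \emph{instance}. We write $x\sim x'$ if the two variables are identical or joined by an equality constraint.

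Let $r\geq1$ bound the arities in $\Gamma$, let $d$ bound the number of coordinates of an element, and put $k:=\max(3,r(d+1))$. A \emph{scope} is a set of at most $k$ variables. A \emph{refinement} $J$ of an instance $I$ consists of a stabiliser $H$, the constraints of $I$, and further constraints. Each further constraint is an $H$-invariant relation on at most three variables of one base sort. We view $I$ as a refinement of itself with $H=G$.

A \emph{partial solution} of $J$ on a scope $U$ is an assignment to $U$ that satisfies all constraints whose variables lie in $U$. Let $D_U(J)$ be the finite set of $H$-orbits of partial solutions on $U$. For $U'\subseteq U$ there is a restriction map $\rho_{U,U'}\colon D_U(J)\to D_{U'}(J)$.

Let $\mathcal V$ be the variety generated by all algebras $(A;c)$ with $|A|\leq N$ and a single idempotent cyclic operation $c$ of arity $p$. Write $T(S)$ for the free algebra of $\mathcal V$ on the set $S$, with $T(\emptyset)=\emptyset$. Since $\mathcal V$ is generated by finitely many finite algebras, $T(S)$ is finite for finite $S$. A map $h\colon S\to S'$ extends to a unique homomorphism $T(h)\colon T(S)\to T(S')$.

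\begin{definition}
A \emph{formal solution} of $J$ is a family of elements $t_U\in T(D_U(J))$, one for each scope, such that $T(\rho_{U,U'})(t_U)=t_{U'}$ whenever $U'\subseteq U$. If one exists, then $J$ is \emph{formally satisfiable}.
\end{definition}

Every solution gives a formal solution in which each $t_U$ is a generator.

\subsection{Applying Polymorphisms}\label{sect:apply}

Let $t\in T(S)$ and $t'\in T(S')$. For $s\in S$, let $t'_s\in T(S\times S')$ arise from $t'$ by renaming each generator $s'$ to $(s,s')$. Let $t\otimes t'$ be the image of $t$ under the homomorphism given by $s\mapsto t'_s$. For all maps $h$ on $S$ and $h'$ on $S'$ we have
\begin{equation}\label{eq:natural}
T(h\times h')(t\otimes t')=T(h)(t)\otimes T(h')(t'),
\end{equation}
because both sides are homomorphisms in $t$ that agree on generators. We bracket longer products from the right.

Let $J_1,\dots,J_n,J$ be refinements of one instance. Let $f$ be canonical for their stabilisers, and suppose that on each scope it maps partial solutions of $J_1,\dots,J_n$ to partial solutions of $J$. Then $f$ induces maps $f_U\colon\prod_jD_U(J_j)\to D_U(J)$ that commute with restriction. Define
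\begin{equation}\label{eq:hat}
\hat f_U(t_1,\dots,t_n):=T(f_U)(t_1\otimes\dots\otimes t_n).
\end{equation}
By~(\ref{eq:natural}), the maps $\hat f_U$ also commute with restriction. This proves the following.

\begin{lemma}\label{lem:apply}
In this situation, if $J_1,\dots,J_n$ are formally satisfiable, then so is $J$.
\end{lemma}

\begin{corollary}\label{cor:apply}
Let $J_1,\dots,J_n,J$ be refinements of $I$, where the further constraints of $J$ are on the sort $X_i$. Suppose that a polymorphism of $\Gamma_i$ maps partial solutions of $J_1,\dots,J_n$ to partial solutions of $J$ on every set of at most three variables of sort $X_i$. If $J_1,\dots,J_n$ are formally satisfiable, then so is $J$.
\end{corollary}
\begin{proof}
The hypothesis is a set of requirements on $X_i$. By Lemma~\ref{lem:lift}(3) they are met by a canonical polymorphism of $\Gamma$. It preserves the constraints of $I$ as well, so Lemma~\ref{lem:apply} applies.
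\end{proof}

\subsection{Evaluating the Terms}\label{sect:evaluate}

Let $\sigma$ assign values to some base variables of $I$. The refinement $I\langle\sigma\rangle$ has stabiliser $G$. It requires every tuple of at most three variables of one sort from the domain of $\sigma$ to take its value in the $G$-orbit of its image under $\sigma$.

Let $\Delta$ be the model-complete core of $\Gamma$, with homomorphisms $e\colon\Gamma\to\Delta$ and $h\colon\Delta\to\Gamma$. Fibres of $\Delta$ are defined by the same pp-formulas as in $\Gamma$. Since $e\circ h$ is an embedding, $h$ maps each fibre of $\Delta$ injectively into a fibre of $\Gamma$. In particular, the fibres of $\Delta$ have at most $N$ elements.

\begin{lemma}\label{lem:common}
Let $A$ be a finite set of elements of the base sorts of $\Delta$, and let $A'$ consist of $A$ and all fibres over tuples from $A$. Then $\Delta$ has a $p$-ary polymorphism that is idempotent on $A'$, and that preserves each of these fibres and is cyclic on it.
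\end{lemma}
\begin{proof}
Every polymorphism that is idempotent on $A'$ preserves these fibres. Let $\Phi$ be one of them. Composing a polymorphism from (F) with $h$ and $e$ gives a polymorphism $f$ of $\Delta$ that is cyclic on $\Phi$. The endomorphism $x\mapsto f(x,\dots,x)$ agrees on $A'$ with an automorphism $\alpha$. Then $\alpha^{-1}\circ f$ is idempotent on $A'$ and cyclic on $\Phi$.

We combine these operations by the standard construction from~\cite{BKMMN}. Suppose that $c_1,c_2$ are idempotent on $A'$, and consider
\[c_2\big(c_1(x_1,\dots,x_p),\,c_1(x_2,\dots,x_p,x_1),\,\dots,\,c_1(x_p,x_1,\dots,x_{p-1})\big).\]
This operation is idempotent on $A'$. It is cyclic on each of our fibres on which $c_2$ is cyclic, and it equals $c_1$ on each one on which $c_1$ is cyclic. The lemma follows by induction on the number of fibres.
\end{proof}

\begin{proposition}\label{prop:evaluate}
If $\sigma$ is defined on all base variables and $I\langle\sigma\rangle$ is formally satisfiable, then $I$ is satisfiable.
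\end{proposition}
\begin{proof}
Let $(t_U)$ be a formal solution. Call a scope \emph{closed} if it contains $\bar x_y$ whenever it contains $y$. Each variable $v$ lies in a least closed scope $U_v$, and each constraint of $I$ lies within a closed scope, by the choice of $k$.

Let $U$ be closed. On the base variables of $U$, a partial solution of $I\langle\sigma\rangle$ lies in the $G$-orbit of $\sigma$. An element of $G$ that fixes the coordinates of an element also fixes that element. Hence each orbit in $D_U(I\langle\sigma\rangle)$ has exactly one member that agrees with $\sigma$ on the base variables. We identify the orbit with this member. Between closed scopes, $\rho_{U,U'}$ then becomes restriction of maps.

Let $c$ be given by Lemma~\ref{lem:common} for the range $A$ of $e\circ\sigma$. For a base variable $v$ put $A_v:=\{e(\sigma(v))\}$. For any other variable $v$ let $A_v$ be the fibre of $\Delta$, in the sort of $v$, over $e(\sigma(\bar x_v))$. Each algebra $(A_v;c)$ lies in $\mathcal V$. So for closed $U$ the map $s\mapsto e\circ s$ extends to a homomorphism
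\[\ev_U\colon T(D_U(I\langle\sigma\rangle))\to\prod_{v\in U}(A_v;c).\]
These homomorphisms commute with restriction, as they do so on generators. Thus the assignment $s^*(v):=\ev_{U_v}(t_{U_v})(v)$ agrees with $\ev_U(t_U)$ on each closed scope $U$.

The image of $\ev_U$ is generated under $c$ by assignments that satisfy, in $\Delta$, all constraints of $I$ within $U$. As $c$ is a polymorphism, $\ev_U(t_U)$ satisfies them too. So $s^*$ solves $I$ in $\Delta$, and $h\circ s^*$ solves it in $\Gamma$.
\end{proof}

\section{Formal Splits}\label{sect:splits}

In this section we show that a split of the base variables that has a formal solution can be found in polynomial time (Proposition~\ref{prop:split}). This is the central step of the proof. We then present the algorithm.

\subsection{Sides}

To each base sort $X_i$ we attach a stabiliser $H^i$, two disjoint $H^i$-invariant \emph{sides} $B_0,B_1\subseteq X_i$, and an associative and commutative Boolean operation $*$.
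\begin{itemize}
\item For types T1 and T2, let $H^i$ be the stabiliser of $0\in X_i$, and put $B_1:=\{0\}$ and $B_0:=\{x:x>0\}$. For T1 let $*$ be $\wedge$. For T2 choose a polymorphism among $\min,\mi,\mx$, and let $*$ be $\vee,\wedge,\oplus$, respectively.
\item For type T3, fix $a_0\prec a_1$ in $X_i$ and let $H^i$ be their stabiliser. Put $B_s:=\{x: a_{1-s}|xa_s\}$, and let $*$ be $\oplus$. So $B_0$ and $B_1$ consist of the leaves below the two children of the youngest common ancestor of $a_0$ and $a_1$.
\end{itemize}

\begin{lemma}\label{lem:sides}
The language $\Gamma_i$ has a binary polymorphism $g$ with $g(B_s,B_t)\subseteq B_{s*t}$ for all $s,t\in\{0,1\}$.
\end{lemma}
\begin{proof}
On pairs of non-negative rationals, each of $\lex,\min,\mi,\mx$ has a least value. For $\lex$ and $\mi$ it is attained exactly when both arguments are $0$, for $\min$ when at least one is, and for $\mx$ when exactly one is. Translate this value to $0$.

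For T3 take $g$ from Theorem~\ref{thm:phylo}. Since $\Aut(\mL;C)$ is $2$-transitive, we may assume that $g(a_0,a_0)=a_0$ and $g(a_0,a_1)=a_1$. Then $g(a_s,a_t)\in B_{s\oplus t}$ for all $s,t$. Let $x\in B_s$ and $y\in B_t$. As $g$ preserves $C$,
\[g(a_{1-s},a_{1-t})\,|\,g(x,y)\,g(a_s,a_t).\]
So $g(x,y)$ lies below the youngest common ancestor of two elements of $B_{s\oplus t}$, and hence in $B_{s\oplus t}$.
\end{proof}

\subsection{Finding Splits}

Let $W$ be a set of variables of sort $X_i$, and let $\beta\colon W\to\{0,1\}$. The refinement $I[\beta]$ has stabiliser $H^i$ and the further constraints $x\in B_{\beta(x)}$ for $x\in W$. We call $\beta$ a \emph{formal split} of $W$ if $I[\beta]$ is formally satisfiable.

\begin{proposition}\label{prop:split}
Given $I$, $W$, and a partial map from $W$ to $\{0,1\}$, one can decide in polynomial time whether the map extends to a formal split of $W$. One can also decide in polynomial time whether $I$ is formally satisfiable.
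\end{proposition}
\begin{proof}
We construct a finite-domain instance with one variable for each scope $U$. Its domain is
\[E_U:=\big\{(\gamma,t):\gamma\in\{0,1\}^{U\cap W},\ t\in T(D_U(I[\gamma]))\big\}.\]
For $U'\subseteq U$, we require the value at $U'$ to be the restriction of the value at $U$ in both components. For each $x$ with a prescribed value $s$, we require $\gamma(x)=s$ at the scope $\{x\}$. The solutions are exactly the pairs of an extension $\beta$ and a formal solution of $I[\beta]$.

By Lemma~\ref{lem:sides}, iteration, and Lemma~\ref{lem:lift}(3), $\Gamma$ has a $p$-ary polymorphism $f$, canonical with all stabilisers equal to $H^i$, such that
\[f(B_{s_1},\dots,B_{s_p})\subseteq B_{s_1*\dots*s_p}.\]
Let $(\gamma_1,t_1),\dots,(\gamma_p,t_p)\in E_U$, and put $\gamma:=\gamma_1*\dots*\gamma_p$. Then~(\ref{eq:hat}) gives an element $\hat f_U(t_1,\dots,t_p)$ of $T(D_U(I[\gamma]))$. Shifting the arguments cyclically does not change $\gamma$, so all $p$ shifts give elements of this same free algebra. We can therefore apply its operation $c$ to them, and define
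\[w_U\big((\gamma_1,t_1),\dots,(\gamma_p,t_p)\big):=\Big(\gamma,\ c\big(\hat f_U(t_1,\dots,t_p),\,\hat f_U(t_2,\dots,t_p,t_1),\,\dots,\,\hat f_U(t_p,t_1,\dots,t_{p-1})\big)\Big).\]
The operation $w_U$ is cyclic, because $c$ is. The operations $w_U$ commute with restriction, because the maps $\hat f_U$ do and the maps $T(\rho_{U,U'})$ are homomorphisms. They preserve the conditions $\gamma(x)=s$, because $p$ is odd.

After enumerating $U$, both $E_U$ and $w_U$ depend only on the \emph{kind} of $U$: the sorts of its variables, the positions of those in $W$, and the relation formed by the partial solutions of $I$ on $U$. This relation is pp-definable and has arity at most $k$, so there are finitely many kinds. Take the disjoint union of the domains over all kinds, with these domains, the graphs of the restriction maps, and the unary conditions as relations. This is a finite structure that does not depend on the input. The operations $w_U$ give it a cyclic polymorphism, if we send tuples of mixed kinds to a fixed element. There are polynomially many scopes, so Theorem~\ref{thm:bz} gives the first claim.

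For the second claim use the domains $T(D_U(I))$, with the polymorphism $c$.
\end{proof}

By prescribing values one at a time, we can find in polynomial time a non-constant formal split, if there is one. Likewise we can find a formal split $\beta\neq0$ whose support $\beta^{-1}(1)$ is minimal under inclusion, by setting variables to $0$ for as long as a non-zero extension remains.

\subsection{The Algorithm}

The algorithm is shown in Figure~\ref{fig:alg}. To \emph{contract} a set of variables means to add equality constraints between all its members and to restart Solve on the new instance.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{tabular}{l}
Solve$(I)$:\\
\quad If $I$ is not formally satisfiable, reject.\\
\quad For each base sort, with set of variables $W$,\\
\qquad call Order$(W)$ for types T1 and T2, and Tree$(W)$ for type T3.\\
\quad Accept.\\[2mm]
Order$(W)$:\\
\quad If $W=\emptyset$, return.\\
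\quad If $W$ has no non-zero formal split, reject.\\
\quad Choose a non-zero formal split of $W$ with minimal support $M$.\\
\quad If the type is T1 and $M$ is not within one $\sim$-class, contract $M$.\\
\quad Otherwise call Order$(W\setminus M)$.\\[2mm]
Tree$(W)$:\\
\quad If $W$ is empty or within one $\sim$-class, return.\\
\quad If $W$ has no non-constant formal split, contract $W$.\\
\quad Otherwise choose one, $\beta$, and call Tree$(\beta^{-1}(0))$ and Tree$(\beta^{-1}(1))$.
\end{tabular}}
\end{center}
\caption{The algorithm for a reduced finite cover.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:complete}
The algorithm runs in polynomial time. Contractions do not change the set of solutions, and satisfiable instances are accepted.
\end{lemma}
\begin{proof}
Each contraction lowers the number of $\sim$-classes. Between two contractions there are linearly many calls, and each takes polynomial time by Proposition~\ref{prop:split}.

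Let $s$ be a solution of $I$. Then $I$ is formally satisfiable. For a non-empty set $W$ of a temporal sort, apply an element of $G$ so that $\min s(W)=0$. Then $s$ solves $I[\beta]$ for some $\beta\neq0$. So no step rejects a satisfiable instance.

It remains to show that $s$ is constant on every contracted set. Suppose that $s$ is not constant on a set $W$ of a tree sort. Choose two values on different sides of the top split of $s$ on $W$, and move them to $a_0,a_1$ by an element of $G$. Then $s$ solves $I[\beta]$ for a non-constant $\beta$, and Tree does not contract $W$.

Finally, let the type be T1, let $\beta$ be the split chosen by Order$(W)$, and suppose that $s$ is not constant on its support $M$. Arrange that $\min s(M)=0$, and put $M':=\{x\in M:s(x)=0\}$. Let $\gamma$ and $\beta'$ be the characteristic functions of $M'$ on $M$ and on $W$, respectively. Then $s$ solves $I[\gamma]$. The operation $\lex$, translated so that $\lex(0,0)=0$, satisfies $\lex(B_1,B_t)\subseteq B_t$ and $\lex(B_0,\mQ)\subseteq B_0$. Corollary~\ref{cor:apply}, applied to $I[\beta]$ and $I[\gamma]$, shows that $\beta'$ is a formal split of $W$. Since $\emptyset\neq M'\subsetneq M$, this contradicts the minimality of $M$.
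\end{proof}

\section{Shuffle Operations}\label{sect:shuffle}

Throughout this section we assume that the algorithm accepts, and $I$ is the instance in its last round. Each split chosen in that round has its own formal solution. We merge these into a formal solution of some $I\langle\sigma\rangle$, first for one base sort and then for all of them.

An assignment $\sigma$ to base variables is \emph{tight} if $\sigma(x)=\sigma(x')$ implies $x\sim x'$ for all variables in its domain whose sort has type T1 or T3.

\subsection{A Single Base Sort}

For temporal sorts we merge with $\ppo$ or $\llo$. For trees we need a ternary analogue. Substituting ordered trees for the leaves of an ordered tree gives an ordered tree. Hence there is an injection $\ell\colon\mL^4\to\mL$ with the following properties: the top split of the image of a non-constant tuple is the top split of its first non-constant component, and $\ell$ maps the lexicographic order to $\prec$. Define
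\[\sh(x,y,z):=\begin{cases}\ell(a_0,y,z,x)&x\in B_0\\ \ell(a_1,z,y,x)&x\in B_1\\ \ell(x,y,z,x)&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:sh}
The operation $\sh$ preserves every language of type T3.
\end{lemma}
\begin{proof}
Let $q$ collapse $B_0$ to $a_0$ and $B_1$ to $a_1$, and fix all other leaves. Thus $q(x)$ is the first argument of $\ell$ in the definition. Let $u,v,w$ be tuples of equal length, not all constant. If $q(u)$ is not constant, then it has the same top split as $u$, since $q$ only collapses subtrees; and $\sh(u,v,w)$ has this top split too. If $q(u)$ is constant, then the same case of the definition applies at all positions. So in either event $\sh(u,v,w)$ has the top split of one of $u,v,w$. Hence $\sh$ preserves the formulas $\phi(\bar z)$ that occur in split Horn clauses.

Now let $u,v,w$ satisfy a split Horn clause, and suppose that $\sh(u,v,w)$ violates all its disequalities. Since $\sh$ is injective, $u,v,w$ violate them as well. So they satisfy $\phi$, and so does $\sh(u,v,w)$.
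\end{proof}

\begin{lemma}\label{lem:onesort}
For each call Order$(W)$ or Tree$(W)$ of the last round there is a tight assignment $\sigma$ with domain $W$ such that $I\langle\sigma\rangle$ is formally satisfiable.
\end{lemma}
\begin{proof}
We use induction on $|W|$. If the call returns at once, take $\sigma$ empty or constant. Then $I\langle\sigma\rangle$ has the same partial solutions as $I$, which is formally satisfiable.

Suppose that Order$(W)$ chooses $\beta$ with support $M$, and let $\tau$ be given by induction for $W\setminus M$. Extend $\tau$ to $\sigma$ by giving all of $M$ one new least value. For type T1 the set $M$ is within a $\sim$-class, so $\sigma$ is tight. Let $g$ be $\llo$ for type T1 and $\ppo$ for type T2. Let $u$ and $v$ be partial solutions of $I[\beta]$ and $I\langle\tau\rangle$ on variables of this sort. Then $u$ is $0$ on $M$ and positive on $W\setminus M$. So $g(u,v)$ places $M$ strictly below $W\setminus M$, and it keeps all strict inequalities of $v$ within $W\setminus M$. Variables with equal values under $\sigma$ get equal values under $g(u,v)$. For T2 this holds by the definition of $\ppo$. For T1 such variables are related by $\sim$, so they are equal under both $u$ and $v$. Thus $g(u,v)$ is a partial solution of $I\langle\sigma\rangle$, and Corollary~\ref{cor:apply} applies.

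Suppose that Tree$(W)$ chooses $\beta$. Let $\tau_s$ be given by induction for $W_s:=\beta^{-1}(s)$. Let $\sigma$ consist of a copy of $\tau_0$ in $B_0$ and a copy of $\tau_1$ in $B_1$; it is tight. Let $u,v_0,v_1$ be partial solutions of $I[\beta]$, $I\langle\tau_0\rangle$, $I\langle\tau_1\rangle$. Then $\sh(u,v_0,v_1)$ places $W_0$ and $W_1$ in disjoint subtrees, with $W_0$ first. Within $W_s$, the first argument of $\ell$ is constant and the second is $v_s$. Variables of $W_s$ that are equal under $v_s$ are related by $\sim$, and so are equal under all three inputs. Hence on $W_s$ the output lies in the $G$-orbit of $v_s$. So it is a partial solution of $I\langle\sigma\rangle$, and Corollary~\ref{cor:apply} applies by Lemma~\ref{lem:sh}.
\end{proof}

\subsection{Domination on Several Sorts}

Let $\mathcal C$ be the set of binary polymorphisms of $\Gamma$ that are canonical with all stabilisers equal to $G$. It contains the projections and is closed under composition. For $f\in\mathcal C$, the map $x\mapsto f(x,x)$ is constant or injective on each base sort. In fact it is injective. Indeed, a constant endomorphism does not preserve $C$, and the sorts of types T1 and T2 were obtained under the assumption that there is none.

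We say that $f\in\mathcal C$ is \emph{dominated by the first argument on $X_i$} if $f(u,v)$ lies in the $G$-orbit of $f(u,u)$ for all tuples $u,v$ over $X_i$ such that $u$ has distinct entries. Domination by the second argument is defined symmetrically.

\begin{lemma}\label{lem:dom}
On each base sort, every $f\in\mathcal C$ is dominated by exactly one argument. On a sort of type T2 it depends only on that argument.
\end{lemma}
\begin{proof}
If $f$ were dominated by both arguments, then for $u=(x,y)$ and $v=(y,x)$ with $x\neq y$ the pairs $f(u,u)$ and $f(v,v)$ would lie in one orbit. But their entries are in opposite orders.

Let the sort be temporal. By canonicity, $f$ is strictly increasing, strictly decreasing, or constant in each argument. If it is constant in one of them, we are done. Otherwise reverse arguments so that it increases in both. The comparison of $f(x,y)$ with $f(x',y')$ is the same for all $x<x'$ and $y>y'$. It is not equality, as this would give $f(1,0)=f(0,1)=f(2,0)$. So, up to exchanging the arguments, the original $f$ orders pairs as $\lex(\varepsilon x,\delta y)$ does, with $\varepsilon,\delta\in\{1,-1\}$. In particular it is dominated by one argument. In this case $\lex$ is a polymorphism of the base language, so that the type is not T2. Indeed, if $\varepsilon=-1$, then $f(x,x)$ reverses the order, and both signs can be removed. If $\varepsilon=1$ and $\delta=-1$, then $f(x,f(x,y))$ orders pairs as $\lex$ does.

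Let the sort have type T3. By Lemma~\ref{lem:treedom} we may assume that $f$ copies $C$ from its first argument. Then $f(x',y')\,|\,f(x,y)f(x,y'')$ whenever $x\neq x'$. By convexity, the order between $f(x,y)$ and $f(x',y')$ does not depend on $y$, and for the same reason it does not depend on $y'$. So for $u$ with distinct entries, neither $C$ nor $\prec$ on $f(u,v)$ depends on $v$.
\end{proof}

\begin{lemma}\label{lem:patterns}
For each $S\subseteq\{1,\dots,m\}$, some $f\in\mathcal C$ is dominated by the first argument on $X_i$ for $i\in S$, and by the second argument on all other base sorts.
\end{lemma}
\begin{proof}
Let $S(f)$ be the set of $i$ for which the first argument dominates on $X_i$. Exchanging the arguments complements this set, and the operation $f(g(x,y),y)$ gives $S(f)\cap S(g)$. So the sets $S(f)$ form a Boolean algebra. It suffices to find, for each $i$, two of them that differ exactly in $i$.

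For a temporal sort $X_i$, let $g$ be $\llo$ or $\ppo$ according to its type, and let $Z^-$ be the set of negative rationals. For a tree, let $g(x,y):=\sh(x,y,y)$ and $Z^-:=X_i\setminus(B_0\cup B_1)$. In both cases put $Z^+:=B_0$. Then for tuples $u,v$ over $X_i$:
\begin{itemize}
\item if $u$ has distinct entries, all in $Z^-$, then $g(u,v)$ lies in the $G$-orbit of $u$;
\item if $u$ has all entries in $Z^+$ and $v$ has distinct entries, then $g(u,v)$ lies in the $G$-orbit of $v$.
\end{itemize}
These are requirements with stabiliser $H^i$ for the first argument, and $G$ for the second argument and the value. Lemma~\ref{lem:lift}(3) gives a polymorphism $f$ of $\Gamma$ that meets them and is canonical for these stabilisers. As $H^i$ acts as $G_j$ on $X_j$ for $j\neq i$, the operation $f$ induces an operation on the $G_j$-orbits.

Both $Z^-$ and $Z^+$ contain a copy of the ordered structure on $X_i$. Let $e^\pm$ be embeddings onto such copies. Extend them by the identity on the other base sorts, and to the cover sorts by keeping labels. The extensions are pointwise limits of elements of $G$, and hence endomorphisms of $\Gamma$. On $X_i$, the polymorphism $f(e^-(x),y)$ copies the orbit of its first argument whenever that has distinct entries, and $f(e^+(x),y)$ does the same for its second argument. On all other base sorts both agree with $f$. By Lemma~\ref{lem:lift}(2) we can replace them by $f^-,f^+\in\mathcal C$, keeping these two properties on $X_i$ and the induced operation on $G_j$-orbits for all $j\neq i$. Then $S(f^-)$ and $S(f^+)$ differ exactly in $i$.
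\end{proof}

\begin{proposition}\label{prop:allsorts}
There is an assignment $\sigma$ to all base variables such that $I\langle\sigma\rangle$ is formally satisfiable.
\end{proposition}
\begin{proof}
We construct a tight such assignment sort by sort, starting with the empty one. Suppose that $\sigma$ has been found for the sorts $X_j$ with $j<i$, and let $\tau$ be given by Lemma~\ref{lem:onesort} for all variables of sort $X_i$. Take $f$ from Lemma~\ref{lem:patterns} for $S=\{1,\dots,i-1\}$, and put $\sigma':=f(\sigma,\sigma)\cup f(\tau,\tau)$. This is tight, because $x\mapsto f(x,x)$ is injective on base sorts.

Let $u$ and $v$ be the values of partial solutions of $I\langle\sigma\rangle$ and $I\langle\tau\rangle$ on a tuple $\bar x$ of at most three variables of a sort $X_j$ with $j<i$. We claim that $f(u,v)$ lies in the orbit of $f(u,u)$. For type T2 the two are equal, by Lemma~\ref{lem:dom}. For the other types, tightness shows that positions equal in $u$ are equal in $v$, so the claim follows from domination after deleting repetitions. By canonicity, $f(u,u)$ lies in the orbit of $\sigma'(\bar x)$. The sort $X_i$ is treated symmetrically. So $I\langle\sigma'\rangle$ is formally satisfiable by Lemma~\ref{lem:apply}.
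\end{proof}

\section{Main Results}\label{sect:main}

We now prove the two theorems stated in Sections~\ref{sect:problems} and~\ref{sect:algebra}.

\subsection{The Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (B) and (F) hold. By Lemma~\ref{lem:reduced} we may assume that $\Gamma$ is reduced. By Lemma~\ref{lem:complete}, the algorithm runs in polynomial time and accepts all satisfiable instances. If it accepts, then the instance of the last round is satisfiable by Propositions~\ref{prop:allsorts} and~\ref{prop:evaluate}. That instance contains all constraints of the input. So $\Csp(\Gamma)$ is in P.

Since $\Csp(\Gamma)$ is in NP, it remains to show that (B) and (F) hold whenever $\Gamma$ does not pp-construct $K_3$. Condition (B) holds because each base language is pp-interpretable in $\Gamma$. For (F), let $\Phi$ be a non-empty fibre over $\bar x$, and let $\Delta,e,h$ be as in Section~\ref{sect:evaluate}. Then $e$ maps $\Phi$ into the fibre $\Phi'$ of $\Delta$ over $e(\bar x)$, and $|\Phi'|\leq N$.

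Let $\Delta'$ be the expansion of $\Delta$ by constants for $e(\bar x)$. It does not pp-construct $K_3$. The set $\Phi'$ is pp-definable in $\Delta'$, so the structure on $\Phi'$ with all relations pp-definable in $\Delta'$ does not pp-construct $K_3$ either. By Theorem~\ref{thm:cyclic} it has a cyclic polymorphism of arity $p$. This is the restriction of a polymorphism $f$ of $\Delta'$, by the argument for Lemma~\ref{lem:lift}(1). Then $h(f(e(y_1),\dots,e(y_p)))$ is a polymorphism of $\Gamma$ that is cyclic on $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\Gamma$ pp-constructs $K_3$, then $\Csp(\Gamma)$ is NP-hard, and it is in NP. Otherwise (B) and (F) hold by Theorem~\ref{thm:main}, and the problem is in P.
\end{proof}

\subsection{Consequences and Limits}

The case in which all cover sorts have $d=0$ is a combination theorem for the three classical classes.

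\begin{corollary}
Let $\Gamma$ have finitely many sorts, each of them finite, a copy of $(\mQ;<)$, or a copy of $(\mL;C)$. Let its relations be the sorts and finitely many subsets of products of sorts that are invariant under the automorphisms of the infinite sorts. If the relations pp-definable on some single sort pp-construct $K_3$, then $\Csp(\Gamma)$ is NP-complete. Otherwise it is in P.
\end{corollary}
\begin{proof}
The first statement is clear. In the second case (B) holds by assumption. Each finite sort is a fibre, and (F) follows from Theorem~\ref{thm:cyclic} and the argument for Lemma~\ref{lem:lift}(1).
\end{proof}

The proof uses that the maps $\pi$ are pp-definable, that each variable has a fixed sort, and that the fibres are finite. The first two conditions ensure that polymorphisms act on the base sorts, and the third allows formal terms to be evaluated. Theorem~\ref{thm:dichotomy} therefore does not cover all structures with a first-order interpretation in $(\mQ;<)$ or $(\mL;C)$, nor all the templates of~\cite{BG}, in which the sort of a variable is part of the solution.

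\end{document}
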